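\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BH}{\mathbf H}
\newcommand{\R}{\mathbf R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\epsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\av}{av}

\title[Approximate Minimal Foliations]{Approximate Foliations by Closed Minimal Surfaces\\ in Hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hass--Thurston conjecture, also known as Anderson's conjecture, predicts that no open subset of a hyperbolic $3$-manifold is foliated by closed minimal surfaces. We show that it has no quantitative form that is uniform in the genus.

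For every $\e>0$, we construct a quasi-Fuchsian manifold in which disjoint, closed, stable minimal surfaces, each within $\e$ of the next, sweep out a fixed fraction of the convex core. We also find a closed hyperbolic $3$-manifold whose finite covers carry metrics, arbitrarily $C^2$-close to the hyperbolic one, for which a fixed fraction of the volume is foliated by closed minimal surfaces. The exact conjecture remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

Whether a closed minimal surface in a hyperbolic $3$-manifold can move in a family is an old question. Anderson \cite{And83} conjectured that a closed hyperbolic $3$-manifold contains no local one-parameter family of closed minimal surfaces. He also proved that a quasi-Fuchsian manifold contains only finitely many stable minimal surfaces homotopic to the fiber. The non-existence of foliations by closed minimal surfaces is also called the Hass--Thurston conjecture.

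Coskunuzer, Huang, Lowe and Vargas Pallete \cite{CHLV} placed this conjecture at the center of the existence theory in infinite volume. They showed that every doubly degenerate manifold of bounded geometry contains a closed minimal surface, unless one such manifold is foliated by them. Assuming that there are no such foliations, they also bounded the number of disjoint stable minimal fibers in a thick quasi-Fuchsian manifold of given genus.

Two kinds of evidence for the conjecture are known. Hass \cite{Has15}, in work originating in conversations with Thurston, and Huang--Wang \cite{HW19} showed that suitable short geodesics obstruct minimal fibrations. Hass points out that his obstruction survives perturbation of the metric. Wolf--Wu \cite{WW19} excluded foliations whose normal speed is a function of the principal curvatures. In the other direction, Huang--Wang \cite{HW15} found quasi-Fuchsian manifolds with arbitrarily many stable minimal fibers.

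It is natural to hope that the conjecture reflects an estimate, which keeps disjoint closed minimal surfaces from nearly filling a region of definite thickness. Our first result shows that there is no such estimate.

\begin{thm}[Chains of Minimal Surfaces]\label{thm:chain}
There is $c>0$ with the following property. For every $\e>0$, there are a quasi-Fuchsian manifold $\M$ and pairwise disjoint, isotopic, closed, embedded, incompressible, stable minimal surfaces $\Sigma_0,\dots,\Sigma_N$ in $\M$ such that:
\begin{enumerate}
\item Each $\Sigma_{i+1}$ is the normal graph over $\Sigma_i$ of a positive function of $C^2$-norm less than $\e$.
\item The product region $\Omega$ between $\Sigma_0$ and $\Sigma_N$ has $\vol(\Omega)\ge c\,\area(\Sigma_0)$.
\item The injectivity radius of $\M$ is at least $c$, and $\vol(\Omega)$ is at least $c$ times the volume of the convex core.
\end{enumerate}
There is also a closed hyperbolic $3$-manifold containing such surfaces with properties $(1)$ and $(2)$.
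\end{thm}

Next, we close the gaps between these surfaces by a small change of the metric.

\begin{thm}[Minimal Foliations for Nearly Hyperbolic Metrics]\label{thm:foliation}
There are a closed hyperbolic $3$-manifold $(\M,g)$ and $c>0$ with the following property. For every $\e>0$, there are a finite cover $\M'$, a smooth metric $g'$ on $\M'$ with $\|g'-g\|_{C^2(g)}<\e$, and a smoothly embedded product $\Omega=\Sigma\times[0,1]\subset\M'$ such that:
\begin{enumerate}
\item Every $\Sigma\times\{t\}$ is a closed, incompressible, $g'$-minimal surface.
\item $\vol(\Omega)\ge c\,\vol(\M')$.
\end{enumerate}
\end{thm}

In particular, the conclusion of Anderson's conjecture fails on a fixed fraction of the volume for metrics with curvature arbitrarily close to $-1$. Hence no argument that tolerates a $C^2$-small error in the metric, uniformly over finite covers, can prove the conjecture.

\begin{rem}
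The content of both theorems is that $c$ does not depend on $\e$. It is easy to perturb the metric near a degenerate stable minimal surface so that a collar becomes minimally foliated, but that collar shrinks with the perturbation. We do not decide the conjecture itself, and the genus of our surfaces tends to infinity as $\e\to0$.
\end{rem}

The proof starts from two stable minimal surfaces of equal area that bound a thin slab. The slab is then fixed once and for all. In an infinite cyclic cover, its two faces are joined by a heteroclinic minimal surface, as in the theory of Bangert \cite{Ban89} and Rabinowitz--Stredulinsky \cite{RS11}. The deck translates of this surface are disjoint, and they move across the slab in discrete steps. The main new point is that these steps are uniformly small if small sets in the cover have large boundary (Theorem~\ref{thm:gap}). This is a nonlinear relative of the non-localization of eigenfunctions on graphs of large girth \cite{BL13}.

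\subsubsection*{Organization of the paper}
Section~\ref{sec:background} collects the standard tools. The slab is built in Section~\ref{sec:slab}, and the heteroclinic surfaces in Section~\ref{sec:hetero}. We prove Theorem~\ref{thm:chain} in Section~\ref{sec:chain} and Theorem~\ref{thm:foliation} in Section~\ref{sec:foliation}. Section~\ref{sec:remarks} lists what remains open.

\section{Background}\label{sec:background}

All H\"older norms are uniform norms, computed on the universal cover.

\subsection{Minimal Graphs}
Let $h$ be a metric on a closed orientable surface $S$, and let $B$ be a self-adjoint Codazzi tensor with $K_h=-1+\det B$. For small $d$, the metric
\begin{equation}\label{eq:fermi}
g=dz^2+h\big((\cosh z+B\sinh z)\,\cdot\,,(\cosh z+B\sinh z)\,\cdot\,\big)
\end{equation}
on the \emph{collar} $S\times[-d,d]$ is hyperbolic. If $\operatorname{tr}B=0$, we call $(h,B)$ \emph{minimal data}. The Jacobi operator is then $J=-\Delta+2-|B|^2$.

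Fix minimal data $(h_*,B_*)$, with metric $g_*$ and Jacobi operator $J_*$. Let $\Sigma$ be any connected cover of $S$, and let $g$ be a metric on $\Sigma\times[-d,d]$ close to $g_*$. The area of the graph of a function $u$ has the form
\[
\A(u)=\int F(p,u,du)\,dA_{h_*}.
\]
As in \cite{Mos86}, we alter $F$ for $|du|\ge1$, so that it is uniformly convex in $du$ and is a constant multiple of $|du|^2$ for large $|du|$. We also extend it to all values of $u$ with the same bounds.

Let $\h(u)$ be the Euler--Lagrange operator of $\A$, and let $J_u$ be its linearization at $u$. Where $|du|<1$, $\h(u)$ is a positive multiple of the mean curvature of the graph. We call $u$ a \emph{solution}, \emph{subsolution} or \emph{supersolution} if $\h(u)=0$, $\h(u)\le0$ or $\h(u)\ge0$, respectively.

\begin{lem}\label{lem:graphs}
There is $C$, depending only on $(h_*,B_*)$, such that for every $\eta>0$ the following hold if $\delta$ is small enough and $\|g-g_*\|_{C^{10}}\le\delta$.
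\begin{enumerate}
\item Let $\underline u\le\overline u$ be a maximum of finitely many subsolutions and a minimum of finitely many supersolutions. A function that minimizes $\A$ under compactly supported changes between $\underline u$ and $\overline u$ is a solution.
\item A solution on $\Sigma$ with $|u|\le\delta$ has $\|u\|_{C^6}\le\eta$. In particular, its graph is minimal.
\item If $u_1\le u_2$ are distinct solutions as in $(2)$, then $w=u_2-u_1$ satisfies
\[
w>0,\qquad |\nabla^kw|\le Cw\quad(k\le5),\qquad |J_*w|\le\eta w.
\]
\end{enumerate}
\end{lem}

\begin{proof}
On a small disk, the Poincar\'e inequality makes $\A$ strictly convex for fixed boundary values, so the comparison principle holds there. The unconstrained minimizer on such a disk therefore lies between the obstacles. This gives (1). Statement (2) follows from the interior estimates of \cite{LU68}, Schauder theory and interpolation.

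For (3), note that $w$ is annihilated by $\int_0^1J_{u_1+tw}\,dt$. The coefficients of this operator tend to those of $J_*$ as $\delta\to0$. Now apply the Harnack inequality and the Schauder estimates.
\end{proof}

\subsection{Deformations}\label{sec:deform}
Let $\mathfrak g$ be the flat bundle of germs of Killing fields on a hyperbolic $3$-manifold. A closed $\mathfrak g$-valued $1$-form $\omega$ determines a variation of the metric,
\[
\dot g_\omega(X,Y)=\langle\omega(X)(p),Y\rangle+\langle\omega(Y)(p),X\rangle,\qquad X,Y\in T_p.
\]
The derivative of any path of hyperbolic metrics has this form. We write $\dot\h_\omega(u)$ for the corresponding variation of $\h(u)$. It depends linearly and locally on $\omega$.

Conversely, take a compact collar of a fiber in a quasi-Fuchsian manifold. Then every $\dot g_\omega$ is the derivative of a smooth path of hyperbolic metrics $g_s$ on the collar, and these collars embed isometrically in nearby quasi-Fuchsian manifolds. This follows from the smoothness of the representation variety \cite{Gol84} and the holonomy theorem \cite{CEG87}.

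\subsection{Passing to Closed Manifolds}
We use two known results.

\begin{lem}[{\cite{Bro86}}]\label{lem:brooks}
A torsion-free convex cocompact Kleinian group has arbitrarily small quasiconformal deformations that are contained in cocompact Kleinian groups.
\end{lem}

\begin{lem}[{\cite{Ago13,HaW08,Sco78}}]\label{lem:retract}
Let $S\times[-d,d]$ be a collar of a fiber in a quasi-Fuchsian manifold whose group lies in a cocompact Kleinian group. Then there are a finite cover $S'\to S$, a closed hyperbolic $3$-manifold $\M$, an incompressible isometric embedding $S'\times[-d,d]\subset\M$, and a retraction $\pi_1\M\to\pi_1S'$.
\end{lem}

Indeed, after Selberg's lemma, quasiconvex subgroups are separable virtual retracts by Agol and Haglund--Wise. Scott's criterion then gives the embedding.

\section{Thin Slabs in Quasi-Fuchsian Manifolds}\label{sec:slab}

In this section, we find a degenerate minimal fiber that splits into two stable ones of equal area. Its model is the last stable helicoid. The stability of helicoids is studied in \cite{Mor82,Wan16}, and they serve as models near short geodesics in \cite{HW19}.

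We use the following Lyapunov--Schmidt reduction. Let $\gamma$ be a curve on a minimal surface, and let $\av(u)$ be the average of $u$ over $\gamma$. Let $\chi\ge0$ be a bump function around $\gamma$. Suppose that
\[
\mathcal D(\psi,\mu)=(J\psi-\mu\chi,\ \av(\psi))
\]
is an isomorphism $C^{2,\alpha}\times\R\to C^{0,\alpha}\times\R$. Then, for small $x$, there is a unique small pair $(u_x,\lambda(x))$ with
\begin{equation}\label{eq:reduced}
\h(u_x)=\lambda(x)\chi,\qquad\av(u_x)=x.
\end{equation}
Small minimal graphs correspond to the zeros of $\lambda$.

\subsection{The Critical Helicoid}
Write the metric of $\BH^3$ as $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dy^2$. The helicoid of pitch $k$ is $\{\theta-ky=\pm\pi/2\}$. On it we only consider functions that are invariant under the screw motions, and $\gamma$ is the axis.

\begin{lem}\label{lem:helicoid}
Suppose that a helicoid has a bounded, positive, invariant Jacobi field that is even across the axis. Then $\mathcal D$ is an isomorphism, and $\lambda'''(0)>0$.
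\end{lem}

\begin{proof}
Put $\vartheta=\theta-ky$, $E=\cosh^2r+k^2\sinh^2r$ and $G=\sinh r\cosh r$. Invariant minimal surfaces correspond to geodesics of $E\,dr^2+G^2d\vartheta^2$. Let $\Gamma_c$ be the geodesic whose closest point to the origin has $\vartheta=0$ and $G=c$. By Clairaut's relation, it is given by
\begin{equation}\label{eq:clairaut}
|\vartheta|=\frac\pi2-\beta(c)-\int_r^\infty\frac{c\sqrt E\,dr}{G\sqrt{G^2-c^2}},
\qquad
\beta(c)=-c\int_0^\infty\Psi(c^2+\xi^2)\,d\xi .
\end{equation}
Here we substituted $G^2=c^2+\xi^2$ and set
\[
\Psi(G^2)=\frac1{G^2}\Big(\frac{\sqrt E}{\cosh2r}-1\Big).
\]
Rotation about the axis gives an odd, unbounded Jacobi field, with absolute value $\rho=G/\sqrt E$. Differentiating \eqref{eq:clairaut} at $c=0$ gives the even Jacobi field
\[
\phi=\rho\Big(\beta'(0)+\int_r^\infty\sqrt E\,G^{-2}\,dr\Big),\qquad\phi(0)=1.
\]
So the hypothesis says that $\beta'(0)=0$, and then $\phi=O(e^{-2r})$.

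The operator $J$ is a compact perturbation of $-\Delta+2$, so $\mathcal D$ has index zero. If $\mathcal D(\psi,\mu)=0$, then integrating against $\phi\sqrt E\,dr$ gives $\mu=0$. Thus $\psi$ is a multiple of $\phi$ that vanishes on the axis, and $\psi=0$. Hence $\mathcal D$ is an isomorphism.

Next, put $m=(1+k^2)/2$ and $q=\cosh2r-1\le2G^2$. For $r>0$,
\[
\frac{\sqrt E}{\cosh2r}-1=\frac{\sqrt{1+mq}}{1+q}-1<\frac{(m-2)q}{2(1+q)}.
\]
Since $\beta'(0)=0$, the function $\Psi$ is positive somewhere, so $m>2$. The inequality now gives $\Psi(G^2)<m-2=\Psi(0)$ for $G>0$. Therefore $\beta(c)=bc^3+O(c^5)$, where
\[
b=-\int_0^\infty\Psi'(\xi^2)\,d\xi=\int_0^\infty\frac{\Psi(0)-\Psi(\xi^2)}{2\xi^2}\,d\xi>0.
\]

Finally, let $\zeta(r)$ increase from $0$ to $1$ on $[1,2]$, and add $\beta(c)\zeta(r)$ to $|\vartheta|$ along $\Gamma_c$. By \eqref{eq:clairaut}, the resulting surface is the normal graph over the helicoid of a function $\tilde u_c$ with
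\[
\|\tilde u_c\|_{C^{2,\alpha}}=O(c),\qquad x:=\av(\tilde u_c)=c+O(c^3),\qquad
\h(\tilde u_c)=-\beta(c)J(\zeta\rho)+O(c^4).
\]
Comparing with \eqref{eq:reduced}, the inverse function theorem gives
\[
\mathcal D(u_x-\tilde u_c,\lambda(x))=(\beta(c)J(\zeta\rho),0)+O(c^4).
\]
The Wronskian $\sqrt E(\phi\rho'-\rho\phi')$ equals $1$ on each half of the helicoid, so $\int\phi J(\zeta\rho)=-2$. Integrating against $\phi$ yields $\lambda(x)\int\chi\phi=2bx^3+O(x^4)$.
\end{proof}

\subsection{A Degenerate Minimal Fiber}
Let $\sigma$ be a free, orientation-reversing involution of $S$. We call minimal data \emph{symmetric} if $\sigma^*h=h$ and $\sigma^*B=-B$. In that case, $(p,z)\mapsto(\sigma p,-z)$ is a free, orientation-preserving isometry of \eqref{eq:fermi}.

\begin{lem}\label{lem:seed}
There are symmetric minimal data $(h_*,B_*)$ on a surface $S$ of genus four, and $\sigma$-invariant $\gamma$ and $\chi$, such that:
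\begin{enumerate}
\item $S$ is an embedded fiber of a quasi-Fuchsian manifold.
\item $J_*\phi_*=0$ for some $\phi_*>0$.
\item $\mathcal D$ is an isomorphism, $\lambda'(0)=0$ and $\lambda'''(0)>0$.
\end{enumerate}
Moreover, $(h_*,B_*)$ is a smooth limit of unstable symmetric minimal data.
\end{lem}

\begin{proof}
\emph{Step 1: The data.}
Take hyperbolic surfaces of genus two with one geodesic boundary component, whose length tends to zero. Identify antipodal boundary points. Let $X_n$ be the orientation double cover, $\sigma$ its deck transformation, and $\gamma$ the short geodesic. Its collar has width $R_n\to\infty$.

Each lift of $\gamma$ is the real axis of a strip coordinate $\xi$ on $\BH^2$, with $|\operatorname{Im}\xi|<\pi/2$. At distance $r$ from that lift, $d\xi^2$ has norm $\cosh^{-2}r$. Let $Q_n$ be the sum of the differentials $d\xi^2$ over all lifts. Then $\sigma^*\operatorname{Im}Q_n=-\operatorname{Im}Q_n$.

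At most one lift lies within distance $R_n$ of a given point $p$. The collar of a lift at distance $r\ge R_n$ contains a unit ball centered at distance $r-R_n+1$ from $p$, and these balls are disjoint. So these lifts contribute at most $Ce^{-2R_n}\int_{\BH^2}e^{-2d(p,\cdot)}\to0$ to $|Q_n(p)|$. Thus $Q_n\to d\xi^2$ at bounded distance from $\gamma$, and $Q_n\to0$ far from $\gamma$.

We follow Uhlenbeck's continuation \cite{Uhl83}. The metric $e^{2f}h_{X_n}$ and the second fundamental form $t\operatorname{Im}Q_n$ are minimal data exactly when
\begin{equation}\label{eq:gauss}
\Delta f+1-e^{2f}-t^2|Q_n|^2e^{-2f}=0.
\end{equation}
For stable solutions, Schoen's estimate \cite{Sch83} bounds the principal curvature $t|Q_n|e^{-2f}$ by a universal constant $k_0$. The maximum principle gives $(1+k_0^2)^{-1}\le e^{2f}\le1$, so $t$ is bounded as well. Hence the branch of strictly stable, $\sigma$-invariant solutions that starts at $(t,f)=(0,0)$ ends at a stable solution $(t_n,f_n)$ with a positive Jacobi field $\phi_n$. Call this minimal surface $S_n$, and normalize $\max\phi_n=1$.

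\emph{Step 2: The limits.}
Consider pointed limits of the immersed universal covers $\tilde S_n\to\BH^3$. If the base points move away from $\gamma$, the limit is a totally geodesic plane.

Otherwise, the limit data are invariant under real translations of $\xi$, the metric is even in $\operatorname{Im}\xi$, and the second fundamental form is $t\operatorname{Im}d\xi^2$. The real axis and the lines perpendicular to it are then intrinsic geodesics with zero normal curvature. So they are geodesics of $\BH^3$, and the limit is a helicoid of pitch at most $k_0$.

At a maximum of $\phi_n$ we have $|B|^2\ge2$, so this maximum lies at bounded distance from $\gamma$. After passing to a subsequence, the limit of $\phi_n$ shows that the helicoid satisfies the hypothesis of Lemma~\ref{lem:helicoid}.

A helicoid is the image of a plane under the bilipschitz map $(r,\theta,y)\mapsto(r,\theta+ky,y)$. Hence $\tilde S_n\to\BH^3$ is uniformly bilipschitz on all balls of a radius that tends to infinity. By the local-to-global principle for quasi-geodesics \cite{CDP90}, it is an injective quasi-isometric embedding for large $n$. This proves (1).

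\emph{Step 3: The reduced function.}
Let $\chi$ be a fixed bump function of the distance to $\gamma$ in $X_n$. We claim that the operators $\mathcal D_n$, which have index zero, have uniformly bounded inverses.

Otherwise, there are $(\psi_n,\mu_n)$ of norm one with $\mathcal D_n(\psi_n,\mu_n)\to0$. Limits on the helicoid vanish by Lemma~\ref{lem:helicoid}, so $\mu_n\to0$. Limits on a plane are bounded solutions of $\Delta\psi=2\psi$, and they vanish too. Thus $\psi_n\to0$ uniformly, which contradicts the Schauder estimates.

The Taylor coefficients of $(u_x,\lambda(x))$ are obtained from the lower ones by applying $\mathcal D_n^{-1}$. They are therefore bounded, and near $\gamma$ they converge to those of the helicoid. So $\lambda'''(0)>0$ for large $n$. Fix such an $n$ and put $S=S_n$. The Jacobi field gives $\lambda'(0)=0$.

\emph{Step 4: Unstable data.}
The $t$-derivative of \eqref{eq:gauss} pairs nontrivially with $\phi_*$. So the solutions near $(t_n,f_n)$ form a curve tangent to $(0,\phi_*)$. This curve is parametrized by $\int f\phi_*$, so it consists of $\sigma$-invariant solutions. Along it, the potential of the stability operator $-\Delta+2e^{2f}-2t^2|Q_n|^2e^{-2f}$ has strictly positive derivative at $(t_n,f_n)$. Hence the first eigenvalue changes sign.
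\end{proof}

From now on, $(h_*,B_*)$ is fixed, and $d$ is so small that the collar embeds.

\begin{lem}[The Slab]\label{lem:slab}
For every small $\delta>0$, there are minimal data $(h,B)$ on $S$ whose metric $g$ satisfies $\|g-g_*\|_{C^{10}}<\delta/2$, and solutions $u_-<0<u_+$ with $|u_\pm|<\delta/2$, such that:
\begin{enumerate}
\item The collar embeds in a quasi-Fuchsian manifold whose group lies in a cocompact Kleinian group.
\item The graphs of $u_\pm$ are strictly stable and have equal area.
\item On every finite cover of $S$, the minimizers of $\A$ among functions $u_-\le u\le u_+$ are exactly $u_-$ and $u_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Take unstable symmetric data very close to $(h_*,B_*)$. Their second eigenvalue is positive, so the minimal surface is nondegenerate. It therefore persists, with its symmetry, under small deformations of the convex cocompact group $\pi_1(S/\sigma)$. By Lemma~\ref{lem:brooks}, we can arrange (1).

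For these data, $\lambda$ is odd, and both $\lambda'''$ and $\partial_xu_x$ are positive on a fixed interval about $0$. Since $J_{u_x}\partial_xu_x=\lambda'(x)\chi$, the first eigenvalue of $J_{u_x}$ has the sign of $\lambda'(x)$. Thus $\lambda'(0)$ is negative and as small as we wish. So $\lambda$ has exactly three zeros $0,\pm x_1$ in the interval, with $x_1$ small and $\lambda'(\pm x_1)>0$. Put $u_\pm=u_{\pm x_1}$. The symmetry exchanges their graphs, which proves (2).

For (3), it suffices to consider regular covers. The minimum and maximum of two minimizers are minimizers. By Lemma~\ref{lem:graphs}, minimizers are therefore totally ordered. A minimizer and its deck translates have the same integral, so they coincide. Hence every minimizer descends to a small solution on $S$. This solution is not $0$, which is unstable.
\end{proof}

\section{Heteroclinic Minimal Surfaces in Cyclic Covers}\label{sec:hetero}

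Let $S_1\to S$ be a cover of finite degree $D$. Let $\wh S\to S_1$ be a connected infinite cyclic cover, with deck generator $\tau$. Choose a smooth function $\ell$ on $\wh S$ with $\ell\circ\tau=\ell+1$, having $0$ as a regular value.

\subsection{Existence}
The next lemma is a version of the constructions in \cite{Ban89,RS11}.

\begin{lem}\label{lem:hetero}
There is a stable solution $v$ on $\wh S$ with $u_-<v<v\circ\tau<u_+$ and $v-u_\pm\to0$ as $\ell\to\pm\infty$.
\end{lem}

\begin{proof}
All functions in this proof lie between $u_-$ and $u_+$. Let $P=\{0\le\ell\le1\}$, and let $a$ be the common area of $u_\pm$ over $P$. For functions that equal $u_\pm$ near $\ell=\pm\infty$, put
\[
\mathcal E(u)=\sum_{j\in\BZ}\big(\A(u;\tau^jP)-a\big).
\]
This functional is $\tau$-invariant. It is also bounded below. Indeed, we can append a fixed transition from $u_+$ to $u_-$, close up in a finite cyclic cover, and apply Lemma~\ref{lem:slab}(3).

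Let $v_n$ be the smallest minimizer of $\mathcal E$ among functions that equal $u_\pm$ on $\{\pm\ell\ge n\}$. Then $\mathcal E(v_n)\to\inf\mathcal E$. The function $\min(v_n,v_n\circ\tau)$ competes with $v_n$, and $\max(v_n,v_n\circ\tau)$ competes with $v_n\circ\tau$. Their energies add up to $2\mathcal E(v_n)$, so the first one is a minimizer. Hence $v_n\le v_n\circ\tau$.

Translate $v_n$ so that $\int_Pv_n\le0\le\int_Pv_n\circ\tau$. These translates minimize $\A$ under compactly supported changes, up to an error that tends to zero. They are bounded in $W^{1,2}_{\rm loc}$, and the usual cut-off argument shows that a weak limit $v$ minimizes exactly. So $v$ is a solution with $v\le v\circ\tau$.

The limits of $v\circ\tau^j$ as $j\to\pm\infty$ are $\tau$-invariant and minimizing. Comparing them with $u_+$ over a long stretch of $\wh S$ shows that they minimize $\A$ on $S_1$. By Lemma~\ref{lem:slab}(3) and our normalization, they are $u_\pm$. Lemma~\ref{lem:graphs}(3) gives the strict inequalities, and stability follows.
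\end{proof}

\subsection{Covers in Which Small Sets Expand}
Fix a fundamental polygon for $S$. We call its lifts to a cover \emph{tiles}.

\begin{lem}\label{lem:cover}
There is $C$, depending only on $h_*$, and there are covers $\wh S\to S_1\to S$ as above with $D$ arbitrarily large, such that
\[
\int_{\wh S}f^2\le C\int_{\wh S}|\nabla f|^2
\]
for every Lipschitz function $f$ supported on at most $D^5$ tiles.
\end{lem}

\begin{proof}
Fix a surjection $\pi_1S\to F_3$ and an embedding $F_3\subset\mathrm{SL}_2(\BZ)$. As Margulis observed \cite{Mar82}, reduction modulo large primes gives $6$-regular Cayley graphs $\mathcal G$ with $D\to\infty$ vertices and girth greater than $2L$, where $L\ge c\log D$.

Choose a surjection $H_1(\mathcal G;\BZ)\to\BZ$ that kills none of the finitely many nonzero classes of closed walks of length at most $2D$. Let $\wh{\mathcal G}\to\mathcal G$ be the corresponding cyclic cover. Let $\wh S\to S_1$ be the associated covers of $S$.

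We claim that, for large $D$, every nonempty subgraph of $\wh{\mathcal G}$ of minimum degree at least three has more than $D^5$ vertices. Run a non-backtracking random walk of length $T=\lceil10\log_2D\rceil$ in the subgraph, from a fixed vertex. Let $p_0,\dots,p_T$ be its projection to $\mathcal G$. Each step has at least two choices.

A coincidence $p_i=p_j$ with $i<j$ requires $j-i>2L$. Given the first $j-L$ steps, distinct continuations of length $L$ end at distinct vertices of $\mathcal G$. So this coincidence has probability at most $2^{-L}$. Since $T^22^{-L}\le1/2$, at least $2^{T-1}>D^5$ of the walks have a self-avoiding projection.

Suppose that two of these walks end at the same vertex of $\wh{\mathcal G}$. By the choice of the cover, their projections are homologous, so they are equal as $1$-chains. A self-avoiding path is determined by its $1$-chain, so the walks coincide. This proves the claim.

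Now take a set $X$ of at most $D^5$ vertices. By the claim, we can delete its vertices one at a time, each having degree at most two in what remains. So $X$ spans at most $2|X|$ edges, and at least $2|X|$ edges leave it. Cheeger's inequality gives the discrete form of the lemma on $\wh{\mathcal G}$.

We transfer this to $\wh S$ as in \cite{Kan85}. The vertices of $\wh{\mathcal G}$ index the tiles, and adjacent vertices give tiles at bounded distance. Apply the discrete inequality to the averages of $f$ over the tiles. The Poincar\'e inequality on balls of a fixed radius in the universal cover bounds both the differences of adjacent averages and the deviation of $f$ from its averages.
\end{proof}

\subsection{Small Gaps}
The order of quantifiers in the next theorem is essential: the slab is chosen before the cover.

\begin{thm}\label{thm:gap}
There are $\delta_0>0$ and $C$, depending only on $(h_*,B_*)$, with the following property. Take a slab from Lemma~\ref{lem:slab} with $\delta\le\delta_0$, and a cover from Lemma~\ref{lem:cover} with $D$ large. Then the solution of Lemma~\ref{lem:hetero} satisfies
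\[
0<v\circ\tau-v\le C/D.
\]
\end{thm}

\begin{proof}
Put $w=v\circ\tau-v$ and $W=w/\phi_*$. The translates of $w$ add up to $u_+-u_-$, so
\begin{equation}\label{eq:mass}
\int_{\wh S}W\le CD.
\end{equation}
Since $J_*\phi_*=0$, Lemma~\ref{lem:graphs}(3) gives
\[
|\nabla\log W|\le C,\qquad|\operatorname{div}(\phi_*^2\nabla W)|\le\eta\,\phi_*^2W.
\]
Let $A(s)$ be the area of $\{W>s\}$. By \eqref{eq:mass} and the gradient bound, this set meets at most $CD/s$ tiles. So Lemma~\ref{lem:cover} applies to $f=(W-s)_+$ for all $s\ge D^{-3}$. Testing the differential inequality with $f$ gives
\[
\int f^2\le C\int\phi_*^2|\nabla f|^2\le C_1\eta\int(f+s)f.
\]
The constant $C_1$ depends only on $(h_*,B_*)$. Choose $\delta_0$ so that $C_1\eta\le1/3$. The Cauchy--Schwarz inequality then gives $\int f^2\le s^2A(s)/4$, and therefore
\[
A(s)\ge4A(2s)\qquad(s\ge D^{-3}).
\]
Let $\mu=\max W$. We may assume that $\mu\ge2D^{-3}$. The gradient bound gives $A(\mu/2)\ge c$. Iterating the last inequality, we get $A(D^{-3})\ge c\,\mu^2D^6$. On the other hand, $A(D^{-3})\le CD^4$ by \eqref{eq:mass}. Hence $\mu\le C/D$.
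\end{proof}

\section{Chains of Closed Minimal Surfaces}\label{sec:chain}

We now glue a rising heteroclinic surface to a falling one. These surfaces may be degenerate, so we first pin them by deforming the hyperbolic structure.

Lawson's correspondence \cite{Law70} gives the path of Gauss--Codazzi data
\[
\big((1-s^2)^{-1}h,\ \sqrt{1-s^2}\,B+sI\big),
\]
with mean curvature $2s$. Let $\omega$ be a closed form that represents the derivative at $s=0$ of the metrics \eqref{eq:fermi}. By continuity, $\dot\h_\omega(u)>0$ whenever $u$ is $C^2$-small and $(h,B)$ is close to $(h_*,B_*)$.

We fix $\delta\le\delta_0$ so small that this applies to all solutions with $|u|\le\delta$. \textbf{We also fix the slab of Lemma~\ref{lem:slab} for the rest of the paper.}

Given $\e>0$, choose $\wh S$ so that $C/D<\e$ in Theorem~\ref{thm:gap}. Let $v$ be the solution of Lemma~\ref{lem:hetero}. Let $v'$ be the solution obtained by replacing $(\tau,\ell)$ with $(\tau^{-1},-\ell)$. The sequences
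\[
v_j=v\circ\tau^j,\qquad v'_j=v'\circ\tau^{-j}
\]
both increase in steps smaller than $\e$. The function $v_j$ rises from $u_-$ to $u_+$ around $\ell=-j$, and $v_j'$ falls back around $\ell=j$.

\subsection{Barriers}

\begin{lem}\label{lem:fredholm}
The operator $J_v:C^{2,\alpha}(\wh S)\to C^{0,\alpha}(\wh S)$ is either invertible, or its kernel is spanned by an exponentially decaying function $\phi>0$ and its range is $\{f:\int f\phi=0\}$. The same holds for $v'$.
\end{lem}

\begin{proof}
Let $\xi>0$ agree with the first eigenfunctions of $J_{u_\pm}$ near the two ends. Since $u_\pm$ are strictly stable, $(J_v+V)\xi\ge c>0$ for some compactly supported $V\ge0$. By the maximum principle, $J_v+V$ is invertible. So $J_v$ is Fredholm of index zero.

For small $a>0$, the barrier $\xi e^{-a|\ell|}$ shows that elements of the kernel decay exponentially. Since $v$ is stable, they are ground states. Thus the kernel is at most one-dimensional, and a nonzero element has a sign. Integration by parts identifies the range.
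\end{proof}

\begin{lem}\label{lem:signs}
There is a closed $\mathfrak g$-valued form $\omega_1$ on $\wh S\times[-d,d]$, invariant under some power $\tau^k$ with $k\ge1$, with the following property. If $J_v$ has a kernel, then the numbers
\[
I_j=\int(\phi\circ\tau^j)\,\dot\h_{\omega_1}(v_j)
\]
take both a positive and a negative value among any four consecutive $j$. The corresponding statement holds for $v'$.
\end{lem}

\begin{proof}
The holonomy of $\wh S$ is non-elementary, so $H^2_c(\wh S;\mathfrak g)=0$ by Poincar\'e duality. Let $\theta$ be a function that equals $0$ near $\ell=-\infty$ and $1$ near $\ell=+\infty$. Then $d(\theta\omega)=d\xi$ for some compactly supported form $\xi$. The form
\[
\omega_0=\tau^*(\theta\omega-\xi)-(\theta\omega-\xi)
\]
is closed and compactly supported, and $\sum_j(\tau^j)^*\omega_0=\omega$.

Suppose that $J_v$ has a kernel. The numbers $m_j=\int\phi\,\dot\h_{(\tau^j)^*\omega_0}(v)$ decay exponentially, and their sum is $\int\phi\,\dot\h_\omega(v)>0$. So $m(\zeta)=\sum m_j\zeta^j$ has only finitely many zeros on the unit circle.

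Choose a root of unity $\zeta$ with $\pi/2<\arg\zeta<2\pi/3$ that avoids these zeros and those arising from $v'$. Put
\[
\omega_1=\sum_j\operatorname{Re}(\zeta^j)\,(\tau^j)^*\omega_0.
\]
Then $I_j=\operatorname{Re}(\zeta^jm(\zeta))$. Four consecutive points $\zeta^jm(\zeta)$ never lie in a closed half-plane whose boundary passes through the origin. The argument for $v'$ is the same.
\end{proof}

By Section~\ref{sec:deform}, $\omega_1$ is tangent to a path $g_s$ of quasi-Fuchsian structures on the collar of $\wh S/\tau^k$. Let $\h_s$ be the operator $\h$ for $g_s$.

Call a sign $e\in\{+,-\}$ \emph{admissible} for $j$ if $J_v$ is invertible or $eI_j>0$. Fix a small $b>0$. For each admissible pair, Lemma~\ref{lem:fredholm} gives a bounded solution $\psi^e_j$ of
\[
J_{v_j}\psi^e_j+\dot\h_{\omega_1}(v_j)=e\,(b+b_j\,\phi\circ\tau^j),\qquad b_j\ge0.
\]
The term with $\phi$ is omitted if $J_v$ is invertible. Up to translation by $\tau^k$, there are only finitely many of these functions. So, for all small $s>0$, the functions $V_j^e=v_j+s\psi^e_j$ satisfy
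\begin{equation}\label{eq:barrier}
e\,\h_s(V_j^e)\ge sb/2.
\end{equation}

At the two ends, $\psi^e_j$ is $C^2$-asymptotic to the unique bounded solutions of
\[
J_{u_\pm}\psi^e_\pm+\dot\h_{\omega_1}(u_\pm)=eb.
\]
These solutions are $\tau^k$-periodic. Strict stability gives $\psi^-_\pm<\psi^+_\pm$.

We claim that, for small $s$ and all $j<l$ with admissible signs,
\begin{equation}\label{eq:order}
V_j^-<V_l^+\ \text{ everywhere},\qquad V_j^+<V_l^-\ \text{ on }\{\ell=-j\}.
\end{equation}
Indeed, there is a fixed $R$ such that $\psi_j^-<\psi_l^+$ outside $\{-l-R\le\ell\le-j+R\}$. Inside this set, $v_l-v_j$ is at least the minimum of $v\circ\tau-v$ on $\{|\ell|\le R+1\}$. This positive constant dominates the terms of order $s$, and the claim follows.

The same construction applies to $v'$. We use the same $b$ and $s$, so its barriers are asymptotic to the same functions $u_\pm+s\psi^e_\pm$.

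\subsection{Proof of Theorem~\ref{thm:chain}}
Fix $s$ small enough for the above, and so that $s|\psi^e_j|<\min(\e,|u_\pm|/4)$ for both families. We also require $\|g_s-g\|_{C^{10}}<\min(\e,\delta/2)$. Let $L$ be a large multiple of $k$, and put $\Sigma=\wh S/\tau^{2L}$, with fundamental domain $\{|\ell|\le L\}$.

Consider the integers $i$ with $\sqrt L\le8i\le L-\sqrt L$. By Lemma~\ref{lem:signs}, the sign $-$ is admissible for some index in $[8i,8i+3]$, and $+$ is admissible for some index in $[8i+4,8i+7]$. Choose such indices for $v$, and separately for $v'$.

Define $U_i^e$ on $\Sigma$ to be the chosen barrier for $v$ on $\{-L\le\ell\le0\}$ and the chosen barrier for $v'$ on $\{0\le\ell\le L\}$. Near $\ell=0$ and $\ell=\pm L$, interpolate between them with a fixed partition of unity.

In these two regions, both barriers converge in $C^2$ to the same periodic function as $L\to\infty$. So \eqref{eq:barrier} shows that, for large $L$, $U_i^-$ is a strict subsolution and $U_i^+$ is a strict supersolution. By \eqref{eq:order} and Theorem~\ref{thm:gap},
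\begin{equation}\label{eq:closed}
U_{i'}^-<U_i^+\ \ (i'\le i),\qquad U_i^+<U_{i+1}^-\ \text{ somewhere},\qquad U_{i+1}^+-U_i^-<17\e.
\end{equation}

Renumber these indices as $i=0,\dots,N$. Inductively, let $z_i$ minimize $\A$ between
\[
\max(z_{i-1},U_i^-)\qquad\text{and}\qquad\min_{i'\ge i}U_{i'}^+,
\]
where $z_{-1}$ is omitted. By Lemma~\ref{lem:graphs}, the graph $\Sigma_i$ of $z_i$ is minimal. By \eqref{eq:closed}, we have $z_{i+1}\ne z_i$, and so
\[
0<z_{i+1}-z_i<17\e.
\]
Each $z_i$ lies strictly between its obstacles, so $\Sigma_i$ is stable. Lemma~\ref{lem:graphs}(3) now gives statement (1), with $C\e$ in place of $\e$.

For large $L$, we have $z_0\le u_-/2$ and $z_N\ge u_+/2$ on $\{2\sqrt L\le|\ell|\le L-2\sqrt L\}$. This set covers more than half of $\Sigma$. Therefore
\begin{equation}\label{eq:volume}
\vol(\Omega)\ge c\,\deg(\Sigma\to S),
\end{equation}
where $c$ depends only on the slab. This proves (2).

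The injectivity radius and the volume of the convex core are continuous on the quasi-Fuchsian space of $\wh S/\tau^k$. Under finite covers, the former does not decrease and the latter is multiplied by the degree. So (3) holds if $s$ was chosen small enough.

Finally, the barriers $U_i^\pm$ are strict, so they remain barriers for all nearby quasi-Fuchsian structures on $\Sigma$. By Lemma~\ref{lem:brooks}, one of these has its group in a cocompact Kleinian group. Lemma~\ref{lem:retract} embeds a finite cover of the resulting chain in a closed hyperbolic manifold. Stability and properties (1) and (2) pass to finite covers. \qed

\section{Minimal Foliations for Nearly Hyperbolic Metrics}\label{sec:foliation}

Sullivan \cite{Sul79} showed that every taut foliation is minimal for some metric. Here we need that metric to be close to a given one. The main issue is that consecutive gaps in the chain can have very different sizes. In this section, $C$ depends only on $(h_*,B_*)$ and $d$.

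\begin{lem}\label{lem:conformal}
Let $z_0<\dots<z_N$ be solutions on a finite cover $\Sigma$, for a metric $g_s$ as in Lemma~\ref{lem:graphs}. Suppose that $|z_i|\le\delta$ and $w_i=z_{i+1}-z_i\le\e$. Then there is a smooth function $\varphi$ on $\Sigma\times[-d/2,d/2]$ with $\|\varphi\|_{C^2}\le C\e$ and the following property. A product region containing $\{z_2\le z\le z_{N-2}\}$ is foliated by graphs that are minimal for $e^{2\varphi}g_s$.
\end{lem}

\begin{proof}
Let $\beta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,\infty)$, with $\beta'>0$ in between. Let $\beta_0$ be smooth and proper, zero on $[1,N]$, with $\beta_0'>0$ elsewhere. Put
\[
u(p,t)=z_0(p)+\sum_{i=0}^{N-1}\beta(t-i)\,w_i(p)+\beta_0(t).
\]
Then $u_t>0$, so the graphs of $u(\cdot,t)$ foliate the collar. Below, $\nabla$ denotes differentiation in $p$. Lemma~\ref{lem:graphs}(3) gives
\begin{equation}\label{eq:lapse}
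|\nabla^ku_t|\le Cu_t\qquad(k\le5).
\end{equation}

Let $H$ be the mean curvature of the leaves, with respect to the upward unit normal $n$. For $t\in[i+1,i+2]\subset[1,N]$, we have $u=z_i+aw_i+a'w_{i+1}$ with $a,a'\in[0,1]$.

The function $w_i$ is annihilated by the average of the linearized mean curvature operators along the segment from $z_i$ to $z_{i+1}$. The coefficients of this average are within $C\e$, in $C^2$, of those of the linearization at $u$. The same holds for $w_{i+1}$. Hence, for $k\le2$,
\[
|\nabla^k\partial_aH|\le C\e w_i,\qquad|\nabla^k\partial_{a'}H|\le C\e w_{i+1}.
\]
Since $H=0$ at $a=a'=0$, it follows that
\[
|\nabla^kH|\le C\e(w_i+w_{i+1}),\qquad|\partial_tH|\le C\e u_t.
\]

Let $\theta(t)$ be a cut-off that equals $1$ on $[2,N-1]$ and vanishes outside $[1,N]$. Choose it with $\theta'$ supported in the middle halves of $[1,2]$ and $[N-1,N]$. On those intervals, $u_t\ge c(w_i+w_{i+1})$. So $\kappa=\theta H$ satisfies
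\begin{equation}\label{eq:kappa}
|\nabla^k\kappa|\le C\e\quad(k\le2),\qquad|\partial_t\kappa|\le C\e u_t.
\end{equation}
Thus $\kappa$ has ambient $C^1$-norm at most $C\e$. By \eqref{eq:lapse}, $n$ has ambient $C^1$-norm at most $C$.

Define $\varphi$ by $n(\varphi)=-\kappa/2$, with $\varphi=0$ for $t\le1$. The mean curvature of the leaves for $e^{2\varphi}g_s$ is $e^{-\varphi}(H+2n(\varphi))$. It vanishes for $t\in[2,N-1]$, and these leaves cover $\{z_2\le z\le z_{N-2}\}$.

It remains to estimate $\varphi$. In the coordinates $(p,t)$, write $\nu n=\partial_t+Y$, with $Y$ tangent to the leaves. Both $\nu$ and $Y$ are $u_t$ times smooth functions of $(p,u,du)$, and $\nu$ is comparable to $u_t$. The equation for $\varphi$ becomes
\[
\partial_t\varphi+Y\cdot\nabla\varphi=-\nu\kappa/2.
\]
By \eqref{eq:lapse} and \eqref{eq:kappa}, we have $|\nabla^kY|\le C\nu$ and $|\nabla^k(\nu\kappa)|\le C\e\nu$ for $k\le2$.

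Along a characteristic, $\nu\,dt$ is arclength. The characteristics are nearly vertical, so they have bounded length. Gronwall's inequality gives $|\nabla^k\varphi|\le C\e$ for $k\le2$. This bounds $d\varphi$ and the tangential part of the ambient Hessian. The remaining components are
\[
\operatorname{Hess}\varphi(X,n)=-\tfrac12X(\kappa)-d\varphi(D_Xn),
\]
where $D$ is the ambient connection. For unit $X$, these are at most $C\e$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foliation}]
Apply Lemma~\ref{lem:retract} to the collar of the fixed slab. This gives $S'$, a closed hyperbolic manifold $\M$, and a retraction $r:\pi_1\M\to\pi_1S'$. None of these depends on $\e$.

Take $\Sigma$, $g_s$ and $z_0,\dots,z_N$ from Section~\ref{sec:chain}. After passing to a common finite cover, we may assume that $\Sigma$ covers $S'$. Let $\M'$ be the cover of $\M$ with group $r^{-1}(\pi_1\Sigma)$. It has the same degree as $\Sigma\to S'$, and it contains $(\Sigma\times[-d,d],g)$ isometrically.

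Let $\varphi$ be given by Lemma~\ref{lem:conformal}. Fix a cut-off $\theta_0(z)$ that is supported in $(-d/2,d/2)$ and equals $1$ near $[-\delta,\delta]$. Put
\[
g'=g+\theta_0\,(e^{2\varphi}g_s-g)
\]
on the collar, and $g'=g$ elsewhere. Then $\|g'-g\|_{C^2}\le C\e$, and the leaves given by Lemma~\ref{lem:conformal} are $g'$-minimal. By \eqref{eq:volume}, they fill a volume of at least $(c-C\e)\deg(\Sigma\to S)$. For small $\e$, this is a fixed fraction of $\vol(\M')$.
\end{proof}

\section{Final Remarks}\label{sec:remarks}

\subsection{The Exact Conjecture}
The surfaces in Theorem~\ref{thm:chain} are minimal for a hyperbolic metric, but they leave gaps. Those in Theorem~\ref{thm:foliation} leave no gaps, but the metric is only nearly hyperbolic. Neither theorem gives a counterexample to the Hass--Thurston conjecture. They show that a proof must use that the curvature is exactly constant, or must involve constants that degenerate with the genus.

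\subsection{Open Questions}
Our foliations fill a fixed fraction of the manifold, but we have no explicit bound for that fraction.

\begin{question}
Is there, for every $\e>0$, a closed $3$-manifold with sectional curvatures in $[-1-\e,-1]$ that fibers over the circle with minimal fibers?
\end{question}

The proof of Lemma~\ref{lem:conformal} controls only one transverse derivative of the normal field. This is the reason for the $C^2$-norm in Theorem~\ref{thm:foliation}.

\begin{question}
Does Theorem~\ref{thm:foliation} hold in the $C^k$-norm for every $k$?
\end{question}

\end{document}
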